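# Optimal estimation of the dynamic space of a curve time series, without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathia, Yao and Ziegelmann estimate the finite-dimensional dynamic space of a noisy curve time series at rate $n^{-1/2}$, and the zero eigenvalues of their operator at rate $n^{-1}$, assuming $\psi$-mixing and fourth moments. We characterize when these rates hold and find the limit laws. With independent noise, ergodicity and second moments suffice. We then determine the optimal constant for estimating the dynamic space. A new estimator achieves this constant for every ergodic signal, given a moment of order greater than two, and no estimator has smaller local asymptotic risk at any Gaussian model. The original estimator can miss this constant by an arbitrarily large factor, whatever number of lags it uses.

## 1. Setting and previous results

Let $H$ be a real separable Hilbert space, and write $(x\otimes y)z=\langle y,z\rangle x$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We write $A^+$ for the Moore–Penrose inverse and $\lambda_j(A)$ for the $j$th largest eigenvalue.

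We observe $Y_1,\dots,Y_n$ from a strictly stationary ergodic sequence
$$Y_t=\mu+y_t,\qquad y_t=X_t+\varepsilon_t .$$
Here $X_t$ and $\varepsilon_t$ are centered and square integrable, and $X_t$ lies in a subspace $\mathcal M$ of dimension $1\le d<\infty$. We assume $E[\varepsilon_s\otimes\varepsilon_t]=0$ for $s\ne t$, and $E[X_s\otimes\varepsilon_t]=0$ for all $s,t$.

Let $P$ be the orthogonal projection onto $\mathcal M$, and put
$$Q=I-P,\quad W_t=Q\varepsilon_t,\quad C=\operatorname{Cov}(\varepsilon_0),\quad \Sigma=QCQ,\quad M_k=E[y_0\otimes y_k].$$
Then $M_k=PM_kP$ for $k\neq0$. For a fixed number of lags $p$, put
$$F_t=(y_{t+1},\dots,y_{t+p}),\quad \Gamma=\operatorname{Cov}(F_0),\quad L=E[y_0\otimes F_0],\quad K=LL^*=\sum_{k=1}^pM_kM_k^*.$$
The estimator of [1] is $\hat K=\hat L\hat L^*$, where
$$\hat L=\frac1{n-p}\sum_{t=1}^{n-p}(Y_t-\bar Y)\otimes(Y_{t+1}-\bar Y,\dots,Y_{t+p}-\bar Y).$$
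Let $(\hat\theta_j,\hat\psi_j)$ be a complete eigensystem of $\hat K$, and let $\hat P$ project onto its $d$ leading eigenvectors.

Our loss is $\mathsf d(P',P)=\frac12\|P'-P\|_2^2$. For projections of rank $d$ this equals $dD^2$, where $D$ is the distance used in [1]. Also $\mathsf d(\hat P,P)=\sum_{j>d}\|P\hat\psi_j\|^2$.

We consider two hypotheses.

**(B)** $E\|Y_0\|^4<\infty$, and $(Y_t)$ is $\psi$-mixing with $\sum_l l\psi(l)^{1/2}<\infty$.

**(I)** $(X_t)$ is strictly stationary and ergodic, and $(\varepsilon_t)$ is i.i.d. and independent of $(X_t)$.

Hypothesis (I) asks more of the noise than (B) and much less of the signal. It allows arbitrarily long memory, singular spectra and any noise covariance.

**The main theorem of [1]** assumes (B) and that $K$ has $d$ distinct positive eigenvalues. It states that:

- (i), (ii): $\hat K$ and its $d$ leading eigenpairs are $\sqrt n$-consistent;
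- (iii): $\hat\theta_j=O_P(n^{-1})$ for $j>d$;
- (iv): $\|P\hat\psi_j\|=O_P(n^{-1/2})$ for $j>d$.

Theorem 2 of [1] deduces that $\mathsf d(\hat P,P)=O_P(n^{-1})$.

**Later and related results.**

- *Curves.* Horta and Ziegelmann [2] prove (iii), (iv) and the subspace rate without distinct eigenvalues, still under (B). Otto and Salish [3] obtain $\sqrt n$ rates for autoregressive factors and martingale difference errors with fourth moments.
- *Vectors and tensors.* Rates are given in [4–6]. Chen, Yang and Zhang [5] avoid mixing assumptions for Gaussian noise by conditioning on the signal, a device we also use. Qiao, Wang, Yao and Zhang [6] improve the estimator by weighting one-sided autocovariances.
- *Limit laws.* In finite dimension, limits of rank statistics are known when the whole matrix estimate is $\sqrt n$-asymptotically normal [7, 8].
- *Efficiency.* In finite-dimensional separation of independent Gaussian sources with parametric spectra, likelihood methods and Cramér–Rao bounds are known [9, 10]. For one ARMA source, that calculation gives the constant below.

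To my knowledge, no optimal constant or efficient estimator was known for the curve model. Nor do I know of one in finite dimension without regularity conditions on the signal's dependence. Theorems 2 and 3 supply both and are the main contribution. Theorem 1 strengthens (iii) and (iv) for the original estimator, and Theorem 4 compares the two estimators.

## 2. Results

For nonnegative trace-class operators $S,T$, let $N(S,T)$ be the centered Gaussian law on Hilbert–Schmidt operators with
$$E\langle G,\Phi\rangle_2^2=\operatorname{tr}(\Phi^*S\Phi T).$$
If $G\sim N(S,T)$, then $GB\sim N(S,B^*TB)$, and $\|G\|_2^2$ has the law of
$$\chi(S,T)=\sum_{i,j}\lambda_i(S)\lambda_j(T)g_{ij}^2,\qquad g_{ij}\text{ i.i.d. }N(0,1).$$
This variable has mean $\operatorname{tr}S\operatorname{tr}T$ and is stochastically increasing in $T$.

### The original estimator

Let $R$ project onto $\ker L$, and put
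$$S_n=(n-p)^{-1/2}\sum_{t=1}^{n-p}W_t\otimes F_t .$$

**Theorem 1.** Suppose $\operatorname{rank}K=d$.

(a) $\sum_{j>d}\hat\theta_j+\sum_{j>d}\|P\hat\psi_j\|^2=O_P(n^{-1})$ if and only if $\|S_n\|_2=O_P(1)$.

(b) Under either (B) or (I), $S_n$ converges in law to a centered Gaussian operator $G$. Jointly,
$$(n\hat\theta_{d+j})_{j\ge1}\Rightarrow(\lambda_j(GRG^*))_{j\ge1}\ \text{ in }\ell^1,\qquad \sqrt n(\hat P-P)\Rightarrow GL^++(GL^+)^* .$$

(c) Under (I), $G\sim N(\Sigma,\Gamma)$. Hence
$$n\,\mathsf d(\hat P,P)\Rightarrow\chi(\Sigma,\Omega_p),\qquad \Omega_p=K^+L\Gamma L^*K^+ .$$
In contrast, assertions (i) and (ii) of [1] can fail under (I).

So the fast rates and their limit laws hold even when $\hat K$ is not $\sqrt n$-consistent.

### The optimal constant

Let $\pi_t$ be the best linear interpolator of $y_t$. That is, $\pi_t$ is the coordinatewise $L^2$ projection of $y_t$ onto the closed span of $\{\langle y_s,g\rangle:s\ne t,\ g\in H\}$. Since $\varepsilon_t$ is orthogonal to this span, $\pi_t\in\mathcal M$. Define
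$$J=\operatorname{Cov}(\pi_0).$$
Equivalently,
$$\langle Ja,a\rangle=\sup_\xi\big\{2E[\langle y_0,a\rangle\xi]-E\xi^2\big\},\tag{1}$$
where $\xi$ ranges over finite sums $\sum_{k\ne0}\langle y_k,g_k\rangle$.

The operator $J$ has rank $d$ exactly when the ranges of the $M_k$, $k\ne0$, span $\mathcal M$. This is implied by $\operatorname{rank}K=d$ for any one $p$.

**The new estimator.** Choose $m=m_n\to\infty$ and $\eta=\eta_n\downarrow0$ with $m/\eta=n^{o(1)}$. For example, take $m=\lceil\log n\rceil$ and $\eta=1/\log n$. Put $\mathbf Y_t=(Y_{t+k})_{0<|k|\le m}$, and let $\operatorname{cov}_n$ denote the centered empirical cross-covariance over $m<t\le n-m$. Define
$$\hat\Lambda=\operatorname{cov}_n(Y,\mathbf Y),\qquad \hat\Xi=\operatorname{cov}_n(\mathbf Y,\mathbf Y),\qquad \hat J=\hat\Lambda(\hat\Xi+\eta I)^{-1}\hat\Lambda^* .$$
Let $\tilde P$ be the spectral projection of $\hat J$ for eigenvalues exceeding $n^{-1/2}$.

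Thus we regress each curve on its neighbors on both sides. Neither $d$ nor a sufficient lag has to be known. The construction draws on regularized reduced-rank prediction [11] and regularized optimal instruments [12].

**Local risk.** Assume (I), with $E\|X_0\|^q+E\|\varepsilon_0\|^q<\infty$ for some $q>2$. A *nearby sequence* of models is
$$Y^n_t=\mu+T_nX_t+\varepsilon^n_t,$$
where:

- the linear maps $T_n:\mathcal M\to H$ converge to the inclusion;
- for each $n$, $(\varepsilon_t^n)_t$ is centered, i.i.d. and independent of $X$;
- $\|\operatorname{Cov}(\varepsilon_0^n)-C\|_1\to0$ and $\sup_nE\|\varepsilon_0^n\|^q<\infty$.

The fixed model is one such sequence. Let $P_n$ project onto $T_n\mathcal M$. Fix a bounded, continuous, nondecreasing $\ell:[0,\infty)\to[0,\infty)$. For a sequence of estimators $\check P$ whose values are finite-rank orthogonal projections, put
$$\mathcal R_\ell(\check P)=\sup_{\text{nearby sequences}}\ \limsup_{n\to\infty}E\,\ell\big(n\,\mathsf d(\check P,P_n)\big).$$

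**Theorem 2 (upper bound).** Assume (I), moments of some order $q>2$, and $\operatorname{rank}J=d$.

(a) Along every nearby sequence, $\Pr(\operatorname{rank}\tilde P=d)\to1$.

(b) $\mathcal R_\ell(\tilde P)\le E\,\ell(\chi(\Sigma,J^+))$.

(c) Suppose also that, for some $\delta>0$,
$$E\Big\|\frac1n\sum_{t\le n}X_t\Big\|+\sup_kE\Big\|\frac1n\sum_{t\le n}X_t\otimes X_{t+k}-E[X_0\otimes X_k]\Big\|_2=O(n^{-\delta}).$$
Then, in the fixed model, $\sqrt n(\tilde P-P)\Rightarrow U+U^*$ with $U\sim N(\Sigma,J^+)$.

**Theorem 3 (lower bound).** Assume (I) and $\operatorname{rank}J=d$, and let $X$ and $\varepsilon$ be Gaussian processes. Then every sequence of estimators satisfies
$$\mathcal R_\ell(\check P)\ge E\,\ell(\chi(\Sigma,J^+)).$$

Thus $\tilde P$ is locally asymptotically minimax, with the exact constant, at every ergodic Gaussian model with $\operatorname{rank}J=d$. The optimal limit law has mean
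$$\operatorname{tr}\Sigma\cdot\operatorname{tr}J^+ .$$
At non-Gaussian models the same upper bound holds, but we do not claim that it is optimal there.

**Theorem 4 (size of the gain).** Assume (I) and $\operatorname{rank}K=d$.

(a) $\Omega_p\ge J^+$.

(b) Suppose some $M_k$ with $1\le k\le p$ has rank $d$, as in [1], and $PCP\ne0$. Then $\operatorname{tr}\Omega_p>\operatorname{tr}J^+$.

(c) For every integer $\kappa\ge1$ there is a model with $d=1$ and $\Sigma\ne0$ in which
$$\operatorname{tr}\Omega_p\ge\kappa\operatorname{tr}J^+\quad\text{for all }p\ge1 .$$
The model can be chosen Gaussian, or chosen to satisfy all the assumptions of [1].

## 3. Two elementary facts

If $P'$ is an orthogonal projection of rank $d$, then $QP'Q$ and $P-PP'P$ are nonnegative and both have trace $\|QP'\|_2^2$. Hence
$$\mathsf d(P',P)=\|QP'\|_2^2,\qquad \|P'-P-QP'-(QP')^*\|_2\le2\|QP'\|_2^2.\tag{2}$$

We also use the following criterion for weak convergence in a separable Hilbert space.

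**(T)** Suppose $\langle U_n,\Phi\rangle\Rightarrow\langle U,\Phi\rangle$ with convergence of second moments for every $\Phi$, and $E\|U_n\|^2\to E\|U\|^2<\infty$. Then $U_n\Rightarrow U$.

Indeed, let $\Pi_r$ project onto the first $r$ vectors of an orthonormal basis. Then $\Pi_rU_n\Rightarrow\Pi_rU$. Moreover $E\|(I-\Pi_r)U_n\|^2\to E\|(I-\Pi_r)U\|^2$, which tends to zero as $r\to\infty$.

## 4. Proof of Theorem 1

**Perturbation expansion.** By the ergodic theorem, $\|\hat L-L\|_2\to0$ almost surely. Since $L$ has rank $d$ and range $\mathcal M$, we get $\hat P\to P$ and $\hat P\hat L\to L$.

The Moore–Penrose inverse is continuous at constant finite rank. Therefore $(\hat P\hat L)^+\to L^+$, and the projection $\hat R$ onto $\ker(\hat P\hat L)$ converges to $R$ in norm.

Put $\hat Q=I-\hat P$ and $\delta_n=\|Q\hat L\|_2$. The singular value decomposition gives $\hat P=\hat L(\hat P\hat L)^+$ and $\hat Q\hat L=\hat L\hat R$. Multiplying on the left by $Q$,
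$$Q\hat P=Q\hat LL^++o(\delta_n),\qquad Q\hat Q\hat L=Q\hat LR+o(\delta_n).\tag{3}$$
By the Eckart–Young theorem, $\|\hat Q\hat L\|_2\le\delta_n$. So $\|P\hat Q\hat L\|_2\le\|P\hat Q\|\delta_n=o(\delta_n)$, and
$$\hat Q\hat L=Q\hat LR+o(\delta_n).\tag{4}$$
No rate for $P\hat L-L$ has been used.

Because $(W_t)$ is white noise, its sample means are $O_P(n^{-1/2})$. The sample means of $y_t$ and $F_t$ tend to zero. Expanding the centering in $\hat L$ therefore gives
$$\sqrt{n-p}\,Q\hat L=S_n+o_P(1).\tag{5}$$

**Part (a).** We have $\sum_{j>d}\hat\theta_j=\|\hat Q\hat L\|_2^2$, so sufficiency follows from (2)–(5). Necessity follows from (5) and
$$\delta_n\le\|\hat Q\hat L\|_2+\|\hat P-P\|\,\|\hat L\|_2 .$$

**Part (b).** Put $D_t=W_t\otimes F_t$ and $\mathcal F_t=\sigma(Y_s:s\ge t)$. Then $ED_t=QL=0$. We claim that
$$\sum_{l\ge0}\big\|E[D_0\mid\mathcal F_l]\big\|_{L^2}<\infty.\tag{6}$$

Under (I), $W_0$ is independent of $\mathcal F_1$, and $F_0$ is $\mathcal F_1$-measurable. So $E\|D_0\|_2^2=\operatorname{tr}\Sigma\operatorname{tr}\Gamma<\infty$, and all terms with $l\ge1$ vanish.

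Under (B), $D_0\in L^2$, and the maximal correlation coefficient is at most the $\psi$-mixing coefficient [13]. Applying this to each coordinate bounds the $l$th term by $\psi(l-p)\|D_0\|_{L^2}$ for $l>p$. This proves (6).

We now use Gordin's decomposition [14]. Put
$$g_t=\sum_{l\ge0}E[D_{t-l}\mid\mathcal F_t],\qquad D_t'=g_t-E[g_t\mid\mathcal F_{t+1}].$$
Then $D_{t+1}=D'_t+g_{t+1}-g_t$. In reversed time, $(D'_t)$ is a stationary, ergodic, square-integrable martingale difference sequence.

The Billingsley–Ibragimov central limit theorem applies to each linear functional of $n^{-1/2}\sum_{t\le n}D'_t$. By orthogonality, the second moments in (T) do not depend on $n$. Hence $S_n\Rightarrow G$, where $G$ is Gaussian with the covariance of $D'_0$.

The limit of $\sqrt n(\hat P-P)$ follows from (2), (3) and (5). The $\hat\theta_{d+j}$ are the squared singular values of $\hat Q\hat L$. Their limit follows from (4), (5) and the inequality $\sum_j|\lambda_j(A)-\lambda_j(B)|\le\|A-B\|_1$ for nonnegative trace-class operators.

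**Part (c).** Under (I), $D'_0=D_0$ and $E\langle D_0,\Phi\rangle_2^2=\operatorname{tr}(\Phi^*\Sigma\Phi\Gamma)$. So $G\sim N(\Sigma,\Gamma)$. Since $L^+=L^*K^+$, we have $GL^+\sim N(\Sigma,\Omega_p)$.

For the last assertion, take $p=1$ and $X_t=(\zeta_t+\zeta_{t+1})\varphi$ with $\|\varphi\|=1$. Let the $\zeta_t$ be centered and i.i.d., with $E\zeta_0^2=1$ and $E\zeta_0^4=\infty$. Then $\lambda_1(K)=1$.

Apart from $\zeta_{t+1}^2\varphi\otimes\varphi$, every term of $y_t\otimes y_{t+1}$ is a product of independent centered factors. These terms are square integrable and have finite range of dependence. Therefore
$$\hat\theta_1^{1/2}-1=\frac1{n-1}\sum_{t=2}^n(\zeta_t^2-1)+O_P(n^{-1/2}).$$
Tightness of $\sqrt n$-normalized i.i.d. sums forces finite variance, so this is not $O_P(n^{-1/2})$. Thus (ii) fails, and by Weyl's inequality so does (i). ∎

## 5. Proof of Theorem 2

We may assume $2<q\le3$. Put $c=1-2/q\in(0,1/3]$ and $\nu=n-2m$. Unspecified sums over $t$ run over $m<t\le n-m$.

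Write $\tilde O(n^{-a})$ for a term whose Hilbert–Schmidt norm is $O_P(n^{-a+\epsilon})$ for every $\epsilon>0$. This notation absorbs fixed powers of $m$ and $1/\eta$.

**Reductions.** Fix a nearby sequence. For large $n$, the polar factor $O_n$ of $PP_n+Q(I-P_n)$ is orthogonal. It tends to $I$ and satisfies $O_nP_n=PO_n$. The estimator is orthogonally equivariant, so after applying $O_n$ we may assume $P_n=P$.

Condition on a signal path along which the averages of $X_t$, $\|X_t\|^q$ and every $X_t\otimes X_{t+k}$ converge to their expectations. Almost every path has this property. In Steps 1–4, probabilities involving the data refer to the noise alone.

Write $x_t=T_nX_t$ and drop the superscript on $\varepsilon_t^n$. Put $C_n=\operatorname{Cov}(\varepsilon_0)$, $W_t=Q\varepsilon_t$ and $\Sigma_n=QC_nQ$. Define the stacked vectors $\mathbf x_t$ and $\mathbf e_t$ from $x$ and $\varepsilon$ in the same way as $\mathbf Y_t$.

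### Step 1: a deterministic approximation

Define
$$\Lambda=\operatorname{cov}_n(x,\mathbf x),\qquad \Xi=\operatorname{cov}_n(\mathbf x,\mathbf x)+\operatorname{diag}(C_n,\dots,C_n),$$
$$A=(A_k)_{0<|k|\le m}=\Lambda(\Xi+\eta I)^{-1},\qquad J_n=A\Lambda^*,\qquad V_n=A\Xi A^* .$$
The operator $A$ takes values in $\mathcal M$. We have
$$J_n=V_n+\eta AA^*,\qquad \langle J_na,a\rangle=\max_{g\in H^{2m}}\big\{2\langle\Lambda g,a\rangle-\langle(\Xi+\eta I)g,g\rangle\big\}.\tag{7}$$

Dropping the noise and ridge terms in the maximum shows that $J_n\le\operatorname{cov}_n(x,x)$. Hence $J_n$ and $V_n$ are bounded, and $\|A\|_2^2=O(1/\eta)$.

For a fixed finitely supported $g$, the expression in braces in (7) converges to the one in (1), with $\xi=\sum_k\langle y_k,g_k\rangle$. This follows from the choice of path, $m=o(n)$, $C_n\to C$ and $\eta\to0$. Therefore
$$\liminf_n\langle J_na,a\rangle\ge\langle Ja,a\rangle\quad\text{for every }a.\tag{8}$$
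Only this one-sided bound is needed, which is why no rate in the ergodic theorem is required.

Since $\mathcal M$ is finite-dimensional, every subsequence has a further subsequence along which
$$J_n\to J_\infty\ge J,\qquad V_n\to V_\infty\le J_\infty.\tag{9}$$
We work along such a subsequence.

Finally, apply the identity $A(\Xi+\eta I)=\Lambda$ to a vector whose only nonzero block is in position $k$ and lies in $\mathcal M^\perp$. The signal terms vanish, leaving $A_kC_nQ=-\eta A_kQ$. Thus
$$\sum_k\|A_kC_nQ\|_2^2\le\eta^2\|A\|_2^2=O(\eta).\tag{10}$$

### Step 2: stochastic errors

Each block of $\hat\Lambda-\Lambda$ or $\hat\Xi-\Xi$ is indexed by two shifts $j,k$. For $\hat\Lambda-\Lambda$ we have $j=0\ne k$. Each block is a sum of terms of the following kinds, with bounds uniform in $j,k$.

1. Averages of a centered signal value tensored with a noise value. The summands are independent and centered, so the $L^2$ norm is $O(n^{-1/2})$.
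2. A product of two noise averages, with $L^1$ norm $O(n^{-1})$.
3. For $j\ne k$, the average of $\varepsilon_{t+j}\otimes\varepsilon_{t+k}$. Distinct summands are orthogonal, because the largest time index in their inner product occurs only once. The $L^2$ norm is $O(n^{-1/2})$.
4. For $j=k$, the average of $\varepsilon_{t+j}\otimes\varepsilon_{t+j}-C_n$, with $L^1$ norm $O(n^{-c})$.

To check item 4, split each summand at $\|\varepsilon\|\le n^{1/q}$ and center both parts. The average of the truncated parts has squared $L^2$ norm $O(n^{(4-q)/q}/n)=O(n^{-2c})$. The remainder has $L^1$ norm $O(n^{(2-q)/q})=O(n^{-c})$.

Summing over blocks gives $\hat\Lambda-\Lambda=\tilde O(n^{-1/2})$ and $\hat\Xi-\Xi=\tilde O(n^{-c})$. With $\hat A=\hat\Lambda(\hat\Xi+\eta I)^{-1}$,
$$\hat A-A=\big[\hat\Lambda-\Lambda-A(\hat\Xi-\Xi)\big](\hat\Xi+\eta I)^{-1}=\tilde O(n^{-c}).\tag{11}$$
Now $\hat J=\hat\Lambda\hat A^*$, $\|\Lambda\|_2=O(m)$ and $Q\Lambda=0$. It follows that
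$$\hat J-J_n=\tilde O(n^{-c}),\qquad Q\hat JQ=\tilde O(n^{-1}),\qquad Q\hat J=Q\hat\Lambda A^*+\tilde O(n^{-1/2-c}).\tag{12}$$

By (9) and (12), $\lambda_d(\hat J)\to\lambda_d(J_\infty)>0$ in probability. By the min–max principle, $\lambda_{d+1}(\hat J)\le\|Q\hat JQ\|=o_P(n^{-1/2})$. So $\operatorname{rank}\tilde P=d$ with probability tending to one, and
$$(\tilde P\hat J)^+\to J_\infty^+\quad\text{in probability}.\tag{13}$$
The subsequence was arbitrary. Integrating over the signal proves (a).

### Step 3: a central limit theorem

Put
$$h_t=A(\mathbf x_t-\bar{\mathbf x}+\mathbf e_t),\qquad U_n=\nu^{-1/2}\sum_tW_t\otimes h_t .$$
Then $Q\hat\Lambda A^*=\nu^{-1/2}U_n-\bar W\otimes A\bar{\mathbf e}$, and the last term is $\tilde O(n^{-1})$. By (12),
$$\sqrt\nu\,Q\hat J=U_n+o_P(1).\tag{14}$$
We show that $U_n\Rightarrow N(\Sigma,V_\infty)$.

Fix a Hilbert–Schmidt operator $\Phi$, and let $z_t=\langle W_t,\Phi h_t\rangle$. Since $h_t$ does not involve $\varepsilon_t$,
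$$Ez_t=0,\qquad \nu^{-1}\sum_tEz_t^2=\operatorname{tr}(\Phi^*\Sigma_n\Phi V_n).$$

For $s=t+k\ne t$, write $h_t=A_k\varepsilon_s+h'_t$ and $h_s=A_{-k}\varepsilon_t+h'_s$, with $A_k=0$ for $|k|>m$. The primed terms involve neither $\varepsilon_s$ nor $\varepsilon_t$.

In the expansion of $z_tz_s$, a term containing $h_t'$ is linear in $\varepsilon_s$, and a term containing $h'_s$ is linear in $\varepsilon_t$. All such terms have mean zero. The same argument applies to $\langle W_t\otimes h_t,W_s\otimes h_s\rangle_2$. What remains is
$$E[z_tz_s]=\operatorname{tr}(\Phi A_kC_nQ\,\Phi A_{-k}C_nQ),$$
$$E\langle W_t\otimes h_t,W_s\otimes h_s\rangle_2=\langle A_kC_nQ,A_{-k}C_nQ\rangle_2 .$$
By Cauchy–Schwarz and (10), the absolute values of either expression sum over $k$ to $O(\eta)$. Hence
$$E\langle U_n,\Phi\rangle_2^2\to\operatorname{tr}(\Phi^*\Sigma\Phi V_\infty),\qquad E\|U_n\|_2^2\to\operatorname{tr}\Sigma\operatorname{tr}V_\infty.\tag{15}$$

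We use the following bound of Chen and Shao [15, Theorem 2.6]. Let $\xi_t$ be centered and $r$-dependent, with $\operatorname{Var}\sum\xi_t=1$, and let $2<q\le3$. Then the Kolmogorov distance between $\sum\xi_t$ and $N(0,1)$ is at most $75(10r+1)^{q-1}\sum E|\xi_t|^q$.

The $z_t$ are $2m$-dependent. Since $W_t$ and $h_t$ are independent and $\sum_{t=1}^n\|x_t\|^q=O(n)$,
$$\sum_tE|z_t|^q=O(nm^q\|A\|^q)\le n^{1+o(1)}.$$
If the limiting variance in (15) is positive, the Kolmogorov distance is therefore at most $n^{1-q/2+o(1)}\to0$. If it is zero, then $\langle U_n,\Phi\rangle_2\to0$ in $L^2$. By (T), $U_n\Rightarrow N(\Sigma,V_\infty)$.

### Step 4: proof of (b)

Since $Q\tilde P=Q\hat J(\tilde P\hat J)^+$, equations (13) and (14) give
$$\sqrt n\,Q\tilde P\Rightarrow N(\Sigma,\Omega),\qquad \Omega=J_\infty^+V_\infty J_\infty^+\le J_\infty^+\le J^+.\tag{16}$$
The inequalities follow from (9), because $J$ and $J_\infty$ are invertible on $\mathcal M$.

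By (2), $n\,\mathsf d(\tilde P,P)\Rightarrow\chi(\Sigma,\Omega)$, which is stochastically at most $\chi(\Sigma,J^+)$. The subsequence was arbitrary, so almost surely
$$\limsup_nE\big[\ell(n\,\mathsf d(\tilde P,P))\mid X\big]\le E\,\ell(\chi(\Sigma,J^+)).$$
As $\ell$ is bounded, the reverse Fatou lemma proves (b).

### Step 5: proof of (c)

Let $J_n^\circ$ be $J_n$ with the empirical covariances of the signal replaced by population covariances. By (1) and (7), $J_n^\circ\le J$.

Under the extra assumption, this replacement changes $\Lambda$ and $\Xi$ by $\tilde O(n^{-\delta})$, now in probability over the signal. The resolvent identity used in (11) gives $J_n-J_n^\circ\to0$ in probability. Pass to a subsequence along which this holds almost surely. With (8), we obtain $J_n\to J$.

Let $J'_n$ be $J_n$ with $2\eta$ in place of $\eta$. Then $J'_n\le J_n$, and (8) also holds for $J_n'$, so $J_n'\to J$. For $s\ge0$,
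$$\frac{\eta}{(s+\eta)^2}\le2\Big(\frac1{s+\eta}-\frac1{s+2\eta}\Big).$$
Hence $0\le J_n-V_n=\eta AA^*\le2(J_n-J_n')\to0$. So $\Omega=J^+$ in (16), and (2) gives (c). ∎

## 6. Proof of Theorem 3

We construct a least favorable family and compute its likelihood ratio exactly. The case $\Sigma=0$ is trivial, so assume $\Sigma\ne0$. Identify $\mathcal M$ with $\mathbb R^d$ through an orthonormal basis $e_1,\dots,e_d$.

### Step 1: decomposition

Let $(\sigma_i^2,u_i)$ be the eigenpairs of $\Sigma$ with $\sigma_i>0$. Put
$$w_{t,i}=\langle W_t,u_i\rangle/\sigma_i,\qquad v_i=E[w_{0,i}\varepsilon_0],\qquad Z_t=X_t+\varepsilon_t-E[\varepsilon_t\mid W_t].$$
The $w_{t,i}$ are i.i.d. standard normal, $Qv_i=\sigma_iu_i$, and
$$y_t=Z_t+\sum_iw_{t,i}v_i .$$
The process $Z$ takes values in $\mathcal M$. It is stationary, ergodic, Gaussian and independent of all the $w_{t,i}$.

The closed span of the coordinates of $y_s$ is the orthogonal sum of the spans of the coordinates of $Z_s$ and of $(w_{s,i})_i$. It follows that $\pi_t=E[Z_t\mid Z_s,\ s\ne t]$. Put $r_t=Z_t-\pi_t$ and $\Delta=\operatorname{Cov}(r_0)$. Then
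$$E[Z_sr_t^\top]=\Delta\,1_{\{s=t\}},\qquad \operatorname{Cov}(Z_0)=J+\Delta.\tag{17}$$
We do not need $\Delta$ to be invertible.

Let $\mathbf R_n$ be the covariance matrix of $(r_1,\dots,r_n)$. By Gaussianity and the mean ergodic theorem,
$$2n^{-2}\|\mathbf R_n\|_2^2=\operatorname{Var}\Big(n^{-1}\sum_{t=1}^n|r_t|^2\Big)\to0.\tag{18}$$

### Step 2: the family

Fix a finite $k\le\operatorname{rank}\Sigma$. Put $w_t=(w_{t,i})_{i\le k}$ and $\rho_t=\sum_{i>k}w_{t,i}v_i$. Let $\mathsf V:\mathbb R^k\to H$ have columns $v_1,\dots,v_k$.

For $b\in\mathbb R^{k\times d}$, let $B=b/\sqrt n$. For $1\le t\le n$ define
$$Z_t^b=Z_t-\Delta B^\top w_t,\qquad w_t^b=w_t+BZ_t^b,\qquad Y_t^b=\mu+Z_t^b+\mathsf Vw_t^b+\rho_t .$$
Then $Y_t^b=\mu+(I+\mathsf VB)X_t+\varepsilon_t^b$, where
$$\varepsilon_t^b=\varepsilon_t-\Delta B^\top w_t+\mathsf VB(Z_t-X_t-\Delta B^\top w_t).$$
This is a centered Gaussian function of $\varepsilon_t$ alone, and it differs from $\varepsilon_t$ by $O(n^{-1/2})$ in $L^q$. So every bounded sequence $(b_n)$ gives a nearby sequence.

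With $T=I+\mathsf VB:\mathcal M\to H$, the projection onto the dynamic space is $P_{n,b}=T(T^*T)^{-1}T^*$. For an operator $S$, put $\beta(S)=(\langle Se_j,u_i\rangle)_{i\le k,\,j\le d}$. Then
$$\sqrt n\,\beta(P_{n,b})\to\operatorname{diag}(\sigma_1,\dots,\sigma_k)\,b,\qquad \mathsf d(\check P,P_{n,b})\ge\|\beta(\check P)-\beta(P_{n,b})\|_2^2.\tag{19}$$
The inequality holds because the two off-diagonal blocks of a self-adjoint operator have equal norm.

### Step 3: the likelihood ratio

Give the statistician the larger data set consisting of $(Z_t^b,w_t^b,\rho_t)_{1\le t\le n}$ and $(Z_t)_{t\notin[1,n]}$. Call its law $\mathbb P_{n,b}$. The observations are a function of these data that does not depend on $b$, so a lower bound for the larger experiment suffices.

By (17) and the Cameron–Martin formula, translating $Z$ by $(\Delta a_t)_{1\le t\le n}$ multiplies its law by
$$\exp\Big(\sum_ta_t^\top r_t-\tfrac12a^\top\mathbf R_na\Big).$$
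Apply this conditionally on $w$, with $a_t=-B^\top w_t$. Then, holding $Z^b$ fixed, change variables from $w_t$ to $w_t+BZ_t^b$. Evaluated under $\mathbb P_{n,0}$, the result is
$$\log\frac{d\mathbb P_{n,b}}{d\mathbb P_{n,0}}=\sum_{t=1}^n\Big(w_t^\top BZ_t-\tfrac12|BZ_t|^2+a_t^\top r_t\Big)-\tfrac12a^\top\mathbf R_na,\tag{20}$$
where now $a=a'+a''$, with $a_t'=-B^\top w_t$ and $a''_t=B^\top BZ_t$.

The variable $a'^\top\mathbf R_na'$ has mean $\operatorname{tr}(b\Delta b^\top)$. Its variance is at most $2\|b\|^4n^{-2}\|\mathbf R_n\|_2^2$, which tends to zero by (18). Also
$$a''^\top\mathbf R_na''\le\|\mathbf R_n\|\,|a''|^2=o(n)\,O_P(n^{-1})=o_P(1).$$
By Cauchy–Schwarz, $a^\top\mathbf R_na\to\operatorname{tr}(b\Delta b^\top)$ in probability.

The ergodic theorem and (17) give
$$\sum_t|BZ_t|^2\to\operatorname{tr}\big(b(J+\Delta)b^\top\big),\qquad \sum_ta_t''^\top r_t\to\operatorname{tr}(b\Delta b^\top).$$
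Finally, $w_t^\top BZ_t+a_t'^\top r_t=w_t^\top B\pi_t$. Substituting in (20), the terms in $\Delta$ cancel:
$$\log\frac{d\mathbb P_{n,b}}{d\mathbb P_{n,0}}=\Big\langle b,\ n^{-1/2}\sum_{t=1}^nw_t\pi_t^\top\Big\rangle_2-\tfrac12\operatorname{tr}(bJb^\top)+o_P(1).$$
Given $Z$, the matrix $n^{-1/2}\sum_tw_t\pi_t^\top$ has law $N(I_k,n^{-1}\sum_t\pi_t\pi_t^\top)$, which converges to $N(I_k,J)$. So the family is locally asymptotically normal, with information $b\mapsto bJ$.

### Step 4: conclusion

We use the Hájek–Le Cam theorem [16, Theorem 3.11.5]. Consider a locally asymptotically normal family with invertible information $\mathcal I$. Suppose Euclidean parameters satisfy $\sqrt n(\vartheta_n(b)-\vartheta_n(0))\to\dot\vartheta b$ for a linear map $\dot\vartheta$. Then all estimators $\check\vartheta_n$ satisfy
$$\sup_{\mathcal B\text{ finite}}\liminf_n\max_{b\in\mathcal B}E_{n,b}\,\ell\big(n|\check\vartheta_n-\vartheta_n(b)|^2\big)\ge E\,\ell(|\dot\vartheta\,\xi|^2),$$
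where $\xi$ is centered Gaussian with covariance $\mathcal I^{-1}$.

Apply this with $\vartheta_n(b)=\beta(P_{n,b})$ and $\check\vartheta_n=\beta(\check P)$. A maximizing sequence $b_n\in\mathcal B$ gives a nearby sequence. By (19),
$$\mathcal R_\ell(\check P)\ge E\,\ell\Big(\sum_{i\le k}\sum_{j\le d}\sigma_i^2\lambda_j(J^+)g_{ij}^2\Big).$$
Let $k$ increase to $\operatorname{rank}\Sigma$. ∎

## 7. Proof of Theorem 4

**(a)** Let $\xi=K^+LF_0$. Then $\operatorname{Cov}(\xi)=\Omega_p$ and $E[\xi\otimes y_0]=P$. Since $\xi$ is linear in $y_1,\dots,y_p$, we also have $E[\xi\otimes\pi_0]=P$. Therefore
$$\Omega_p-J^+=\operatorname{Cov}(\xi-J^+\pi_0)\ge0.$$

**(b)** If the traces are equal, then $\pi_0=J\xi$. By stationarity,
$$\pi_t=\sum_{j=1}^pa_jy_{t+j},\qquad a_j=JK^+M_j .$$
The residual $\gamma_t=y_t-\pi_t$ is uncorrelated with every $y_s$, $s\ne t$. For $1\le k\le p$, the residual $\gamma_k$ is linear in $y_k,\dots,y_{k+p}$. Hence
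$$0=E[\gamma_0\otimes\gamma_k]=-a_kE[y_k\otimes\gamma_k]=-a_k\operatorname{Cov}(\gamma_0).$$
Now $\gamma_0=\varepsilon_0+(X_0-\pi_0)$ is a sum of uncorrelated terms, so $\operatorname{Cov}(\gamma_0)\ge C$. Thus $a_kCa_k^*=0$. If $M_k$ has rank $d$, then $\ker a_k=\mathcal M^\perp$. This forces $PCP=0$, a contradiction.

**(c)** Take orthonormal $\varphi,u\in H$. Let $\zeta_t,\zeta'_t,\zeta''_t$ be i.i.d., either all standard normal or all uniform on $\{\pm1\}$. For $s>0$ put
$$X_t=\Big(\zeta_t-\frac1\kappa\sum_{j=1}^\kappa\zeta_{t+j}\Big)\varphi,\qquad \varepsilon_t=s\zeta'_t\varphi+\zeta''_tu .$$
The lag-one autocovariance is $-\kappa^{-2}\ne0$, so $\operatorname{rank}K=1$ for every $p$.

In the $\pm1$ case the observations are bounded, and $\psi(l)=0$ for $l>\kappa$. Moreover $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge1}$ are conditionally independent given $\zeta_1,\dots,\zeta_\kappa$. This gives $\psi(l)\le2^\kappa$ for all $l\ge1$, so (B) holds.

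Identify $\mathcal M$ with $\mathbb R$. The variable $\xi$ from part (a) is independent of $\zeta_0$ and $\zeta_0'$. So
$$1=E[\xi\langle y_0,\varphi\rangle]=-E\Big[\xi\cdot\frac1\kappa\sum_{j=1}^\kappa\zeta_j\Big]\le(\Omega_p/\kappa)^{1/2}.$$
Hence $\Omega_p\ge\kappa$ for all $p$ and $s$.

Put $f(\omega)=|1-\kappa^{-1}\sum_{j=1}^\kappa e^{ij\omega}|^2$. By Kolmogorov's interpolation formula, the interpolation error variance of $\langle y_0,\varphi\rangle$ is the harmonic mean of $f+s^2$. Thus
$$J=1+\frac1\kappa+s^2-\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\omega}{f(\omega)+s^2}\Big)^{-1}.$$
Since $f(\omega)=O(\omega^2)$ near zero, the integral diverges as $s\downarrow0$. For small $s>0$ we get $J\ge1$, and so $\Omega_p\ge\kappa J^+$ for all $p$. ∎

**Remark.** Reweighting one-sided lags, as in [6], does not remove this gap. Replace $\hat K$ by $\hat L\hat\Theta\hat L^*$, where $\hat\Theta\ge0$ converges in norm to a fixed $\Theta$ with $\operatorname{rank}(L\Theta L^*)=d$. Expansion (3), applied to $\hat L\hat\Theta^{1/2}$, gives the limit $\chi(\Sigma,\operatorname{Cov}\xi)$ with $\xi=(L\Theta L^*)^+L\Theta F_0$. This $\xi$ is again linear in $y_1,\dots,y_p$ and satisfies $E[\xi\otimes y_0]=P$. The proofs of (a) and (c) therefore apply unchanged.

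## References

1. N. Bathia, Q. Yao, F. Ziegelmann. Identifying the finite dimensionality of curve time series. *Ann. Statist.* 38 (2010), 3352–3386.
2. E. Horta, F. Ziegelmann. Identifying the spectral representation of Hilbertian time series. *Statist. Probab. Lett.* (2016). arXiv:1604.02702.
3. S. Otto, N. Salish. Approximate factor models for functional time series. arXiv:2201.02532, version of September 2026.
4. C. Lam, Q. Yao. Factor modeling for high-dimensional time series: inference for the number of factors. *Ann. Statist.* 40 (2012).
5. R. Chen, D. Yang, C.-H. Zhang. Factor models for high-dimensional tensor time series. *J. Amer. Statist. Assoc.* 117 (2022). arXiv:1905.07530.
6. X. Qiao, Z. Wang, Q. Yao, B. Zhang. Weight-calibrated estimation for factor models of high-dimensional time series. arXiv:2505.01357.
7. J.-M. Robin, R. J. Smith. Tests of rank. *Econometric Theory* 16 (2000).
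8. J. Virta, K. Nordhausen. Determining the signal dimension in second order source separation. *Statist. Sinica* 31 (2021). arXiv:1808.10669.
9. D. T. Pham, P. Garat. Blind separation of mixture of independent sources through a quasi-maximum likelihood approach. *IEEE Trans. Signal Process.* 45 (1997).
10. E. Doron, A. Yeredor, P. Tichavský. Cramér–Rao-induced bound for blind separation of stationary parametric Gaussian sources. *IEEE Signal Process. Lett.* 14 (2007), 417–420.
11. V. Kargin, A. Onatski. Curve forecasting by functional autoregression. *J. Multivariate Anal.* 99 (2008).
12. M. Carrasco. A regularization approach to the many instruments problem. *J. Econometrics* 170 (2012).
13. R. C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* 2 (2005).
14. M. I. Gordin. The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10 (1969).
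15. L. H. Y. Chen, Q.-M. Shao. Normal approximation under local dependence. *Ann. Probab.* 32 (2004), 1985–2028.
16. A. W. van der Vaart, J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
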